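\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Resonant tunneling in semiconductor superlattices:
from detailed balance to terahertz-photon detectors beyond the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superlattice THz-photon detectors are normally biased below the Esaki-Tsu
peak, where optimized devices have been predicted to reach about 10\% of the
quantum limit $e/\hbar\omega$ of the current responsivity. We show that a
better operating point is the resonance between the ground subband of one
well and the excited subband of the next. In the first part we study the
time-dependent transport at this point. Detailed balance bounds the absorption
for a wide class of scattering mechanisms, while the rectified current stays
large. In the second part we place the device in a circuit. We derive an
upper bound for the miniband detector which covers all sub-threshold biases,
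current densities and passive matching networks. The intrinsic responsivity at
resonance exceeds this bound by a factor approaching $4kT/\hbar\nu$, where
$\nu$ is the scattering frequency. The operating point is stable against
space-charge waves and has no THz gain. For a model GaAs device at room
temperature, with series resistance included, the responsivity at 1 THz
exceeds $e/\hbar\omega$.
\end{abstract}

\section{Introduction}

The nonlinear conduction predicted by Esaki and Tsu \cite{ET} makes a
semiconductor superlattice a fast rectifier, and its use as a room temperature
THz-photon detector has been studied for three decades. The usual figure of
merit is the current responsivity $R_i$, the change of the dc current per
incident power. It is compared with the quantum limit $e/\hbar\omega$ of a
superconducting tunnel junction \cite{TF}.

The theory of this detector is due to Ignatov {\it et al.} \cite{I97} and
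Ignatov and Jauho \cite{IJ}. It was reviewed, together with the underlying
quantum kinetics, by Jauho, Wacker and Ignatov \cite{JWI}. These authors
showed that hybrid plasma-Bloch oscillations improve the coupling to the
antenna, and concluded that an optimized device approaches 10\% of the quantum
limit. Even without parasitic losses, a sample with $N$ periods has a
high-frequency responsivity of only $e/(2N\hbar\nu)$. This stays below
$e/\hbar\omega$ wherever the bulk semiclassical theory applies \cite{IJ}.
Later work added optical phonon and contact resonances \cite{I02,I14} and
hot-electron effects \cite{I17}, always for conduction in one miniband.

Here we bias the superlattice at its first intersubband tunneling resonance.
For weak coupling and a Lorentzian line the responsivity without parasitic
losses is then
\begin{equation}
R_i^{(0)}=-m\,\frac{e}{N\hbar\nu}\,,\qquad
m=\frac{2kT}{\hbar\nu}\tanh\frac{E_{21}}{2kT}\,,
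\label{main}
\end{equation}
where $E_{21}$ is the subband spacing. This is $2m$ times the miniband value.
At 300 K, with the value $\nu/2\pi=0.5$ THz of Ref.~\cite{JWI}, $2m$ can be as
large as 50.

Several ingredients are known. The resonance, its density-matrix description,
and the change from absorption to gain near it go back to Kazarinov and Suris
\cite{KS}. The thermal asymmetry of such a line is the origin of Bloch gain
\cite{WDF}. Resonant tunneling diodes have long been used as THz rectifiers
\cite{Sollner}, and cascade lasers have been operated as detectors which rely
on optical gain \cite{Mich}. To our knowledge, the new results are the lower
bound (\ref{lower}) for a passive superlattice at resonance, the upper bound
(\ref{ceiling}) for the miniband detector, the stability proof, and the
comparison of the two detectors with parasitic losses included.

In Sect.~2 we treat the transport at three levels of approximation. In
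Sect.~3 we solve the resulting equations for a device coupled to an antenna.

\section{Transport models}

We keep two subbands in each well, with the same in-plane dispersion $E_k$ and
density of states $\rho_0$. Subband 1 of well $j$ is coupled to subband 2 of
well $j+1$ by a matrix element $T_{12}$ which conserves ${\bf k}$. In a field
$F$ the first level lies above the second by
\begin{equation}
\delta(t)=eF(t)d-E_{21}\,,
\end{equation}
where $d$ is the period and the carrier charge is taken positive. We assume
that $E_{21}$ is large compared with $|\delta|$, $\hbar\omega$, $T_{12}$ and
the level widths, and omit the off-resonant couplings.

Within a well, transitions $2\to1$ and $1\to2$ occur at the rates
$\gamma_\downarrow$ and $\gamma_\uparrow$. We write
$\gamma=\gamma_\downarrow+\gamma_\uparrow$, and $n=n_1+n_2$ for the sheet
density. Without tunneling $n_1-n_2=\eta n$, where
$\eta=\tanh(E_{21}/2kT)$ for a nondegenerate gas.

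\subsection{Sequential tunneling (ST)}

We first work to lowest order in $T_{12}$, with a thermal nondegenerate gas in
each subband. The intrasubband scattering is taken to be equal in the two
subbands and uncorrelated between wells. Otherwise it is arbitrary: it may be
strong, inelastic and momentum dependent. If $A({\cal E},{\bf k})$ is the
resulting spectral function, the tunneling rate per electron is \cite{W02}
\begin{equation}
S^0(\delta)=\frac{T_{12}^2}{\hbar}\,
\frac{\int d^2k\,d{\cal E}\,e^{-{\cal E}/kT}A({\cal E},{\bf k})
A({\cal E}+\delta,{\bf k})}
{\int d^2k\,d{\cal E}\,e^{-{\cal E}/kT}A({\cal E},{\bf k})}\,.
\end{equation}
A shift of ${\cal E}$ gives $S^0(-\delta)=e^{-\delta/kT}S^0(\delta)$. The even
and odd parts of $S^0$ therefore obey
\begin{equation}
S^0_o(\delta)=\tanh(\delta/2kT)\,S^0_e(\delta)\,.
\label{db}
\end{equation}
We treat the intersubband transitions as an energy-independent lifetime. This
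replaces $S^0$ by its convolution $S$ with a normalized Lorentzian $L$ of
half-width $\hbar\gamma/2$. The current density is
\begin{equation}
J(\delta)=e[n_1S(\delta)-n_2S(-\delta)]
=en\,[\eta S_e(\delta)+S_o(\delta)]\,.
\label{JST}
\end{equation}
For tunneling between equally occupied ground subbands only the odd part
would remain.

Now add a weak ac field, with $\alpha=eF_\omega d/\hbar\omega\ll1$. To lowest
order in the coupling, the rectified current and the absorbed power per period
and unit area follow from the static characteristic \cite{TF,W02}:
\begin{align}
\Delta J&=\frac{\alpha^2}{4}
[J(\delta+\hbar\omega)-2J(\delta)+J(\delta-\hbar\omega)]\,,\\
P&=\frac{\alpha^2}{4}\frac{\hbar\omega}{e}
[J(\delta+\hbar\omega)-J(\delta-\hbar\omega)]\,.
\end{align}
At $\delta=0$ the signal contains only $S_e$ and the absorption only $S_o$, so
that
\begin{equation}
R_i^{(0)}=\frac{\Delta J}{NP}
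=-\frac{e}{N\hbar\omega}\,\eta\,
\frac{S_e(0)-S_e(\hbar\omega)}{S_o(\hbar\omega)}\,.
\label{RST}
\end{equation}

To bound the denominator we use Eq.~(\ref{db}):
\begin{equation}
S_o(\delta)=\int_0^\infty dE\,\tanh\frac{E}{2kT}\,S^0_e(E)\,
[L(\delta-E)-L(\delta+E)]\,.
\end{equation}
For $\delta>0$ the bracket is positive. Hence $S_o>0$, and the superlattice
absorbs at every frequency. Replacing the hyperbolic tangent by its argument
gives
\begin{align}
2kT\,S_o(\delta)&\le\int_{-\infty}^\infty dE\,E\,S^0_e(E)L(\delta-E)\nonumber\\
&=\delta\,S_e(\delta)-\int_0^\infty dE\,E\,L(E)\,
[S^0_e(\delta-E)-S^0_e(\delta+E)]\,.
\end{align}
Suppose that $S^0_e$ has a single peak, i.e., that it does not increase with
$|\delta|$. The last integral is then nonnegative, so
$S_o\le(\delta/2kT)S_e$, and Eq.~(\ref{RST}) yields
\begin{equation}
|R_i^{(0)}|\ \ge\ \frac{e}{N\hbar\omega}\,\frac{2\eta kT}{\hbar\omega}
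\left[\frac{2J(0)}{J(\hbar\omega)+J(-\hbar\omega)}-1\right].
\label{lower}
\end{equation}
For $\gamma\to0$ this follows directly from Eq.~(\ref{db}), without the
single-peak assumption. The bracket can be read off a dc characteristic. If
$S_e$ is a Lorentzian of half-width $\hbar\nu$, it equals $\omega^2/\nu^2$,
and the right-hand side becomes $me/(N\hbar\nu)$.

The large signal is not accompanied by excess noise. For $\gamma\to0$ the
Poisson noise of one barrier at $\delta=0$ is $2e^2nS_e(0)$ per unit area. By
Eqs.~(\ref{db}) and (\ref{JST}) this equals $4kT\,e\,dJ/d\delta$, the Johnson
noise of its differential conductance, for every $\eta$.

\subsection{Density-matrix equations (DM)}

A useful detector must carry a sizeable current, so we need the response to
all orders in $T_{12}$. Let $\varrho$ be the coherence between the two coupled
subbands, summed over ${\bf k}$. For a uniform field the relaxation time
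approximation reads
\begin{align}
\dot\varrho&=-\frac{i}{\hbar}[\delta\,\varrho-T_{12}(n_1-n_2)]
-\nu(\varrho+\chi T_{12})\,,\label{DM1}\\
\dot n_1-\dot n_2&=-\frac{2J}{e}-\gamma(n_1-n_2-\eta n)\,,\qquad
J=\frac{2eT_{12}}{\hbar}\,{\rm Im}\,\varrho\,.\label{DM2}
\end{align}
The dephasing rate includes the lifetime broadening, so $\nu\ge\gamma/2$. For
$\chi=0$ these are the equations of Ref.~\cite{KS}, which would give no
absorption at all at $\delta=0$. We instead let $\varrho$ relax to its thermal
value at resonance. For a nondegenerate gas with $T_{12}\ll kT$ this means
$\chi=n/2kT$.

We measure time in units of $1/\nu$, put $\varrho=-\chi T_{12}(a-ib)$, and
define
\begin{equation}
x=\frac{\delta}{\hbar\nu},\quad z=\frac{n_1-n_2}{\chi\hbar\nu},\quad
m=\frac{\eta n}{\chi\hbar\nu},\quad g=\frac{\gamma}{\nu},\quad
\Lambda=\frac{4T_{12}^2}{\hbar^2\nu^2},\quad\sigma=\frac{\Lambda}{g}\,.
\end{equation}
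For $\chi=n/2kT$ this $m$ agrees with Eq.~(\ref{main}). The current is
$J=J_ub$ with $J_u=2e\chi T_{12}^2/\hbar$, and
\begin{equation}
\dot a=-xb-(a-1),\qquad\dot b=xa+z-b,\qquad\dot z=-g(z-m)-\Lambda b\,.
\label{abz}
\end{equation}

Two special cases are needed below. First, for $\Lambda\to0$ the static
solution is $b=(m+x)/(1+x^2)$. This is Eq.~(\ref{JST}) with a Lorentzian $S_e$
and $S_o=(\delta/2kT)S_e$. The model thus has the largest absorption allowed
by Sect.~2.1.

Second, for $m=\Lambda=0$, with $x=eFd/\hbar\nu$ and $J_u=2j_P$, the solution
in ordinary units is
\begin{equation}
J(t)=2j_P\int_{-\infty}^t\nu\,dt_1\,e^{-\nu(t-t_1)}
\sin\left[\frac{ed}{\hbar}\int_{t_1}^tF(t_2)\,dt_2\right].
\label{MB}
\end{equation}
This is the miniband current of Refs.~\cite{IJ,JWI}, with peak current density
$j_P$. Equations (\ref{abz}) therefore describe both detectors.

\subsection{Nonequilibrium Green functions (NGF)}

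There is a limit in which Eqs.~(\ref{DM1}) and (\ref{DM2}) follow from quantum
kinetics for any coupling and any $F(t)$. Consider a strongly degenerate gas
with momentum-independent impurity scattering in the self-consistent Born
approximation. With $\hbar=1$, and $\mu,\mu'$ labelling well and subband,
\begin{equation}
\Sigma_\mu(t,t')=\sum_{\mu'}\frac{W_{\mu\mu'}}{2\pi}
\int dE_k\,G_{\mu'\mu'}(t,t',E_k)\,,\qquad W_{\mu\mu'}=W_{\mu'\mu}\,.
\end{equation}
We let the Fermi energy tend to infinity before any other limit, so that the
$E_k$ integral covers the real axis. This is the method of Prange and Kadanoff
\cite{PK}, which Gutman and Maslov \cite{GM} applied to the linear
conductivity of layered metals.

The retarded function depends on $E_k$ only through $e^{-iE_k(t-t')}$. Hence
$\int dE_k\,G^{\rm ret}=-i\pi\delta(t-t')$ and
$\Sigma^{\rm ret}_\mu=-(i/2)\Gamma_\mu\delta(t-t')$, where
$\Gamma_\mu=\sum_{\mu'}W_{\mu\mu'}$. In the difference of the left and right
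Dyson equations for $G^<$ the energy $E_k$ cancels. The matrix
$f=\int dE_k\,G^</2\pi i$ then obeys
\begin{equation}
(\partial_t+\partial_{t'})f=-i[H(t)f-fH(t')]-{\cal C}[f]\,,
\end{equation}
where $H$ is the Hamiltonian of the vertical motion and
\begin{equation}
{\cal C}[f]_{\mu\mu'}=\tfrac12(\Gamma_\mu+\Gamma_{\mu'})f_{\mu\mu'}
-\delta_{\mu\mu'}\sum_{\mu''}W_{\mu\mu''}f_{\mu''\mu''}\,.
\end{equation}
The filled Fermi sea makes $f$ singular at equal times, and we write
$2\pi f=i/(t-t'+i0)+M(t,t')$. Since ${\cal C}[1]=0$, the singular part
produces only the regular source $[H(t)-H(t')]/(t-t')$. At $t'=t$ we get the
closed equation
\begin{equation}
\dot M=\dot H-i[H,M]-{\cal C}[M]\,.
\end{equation}
Up to a constant background the density matrix is $\hat\varrho=\rho_0(M-H)$.
The term $-\rho_0H$ is the usual contribution of the states far from the Fermi
level \cite{RS}. Thus
\begin{equation}
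d\hat\varrho/dt=-i[H,\hat\varrho]-{\cal C}[\hat\varrho+\rho_0H]\,.
\label{closed}
\end{equation}
For the two-subband superlattice these are Eqs.~(\ref{DM1}) and (\ref{DM2}),
with $\chi=\rho_0$, $\nu=(\Gamma_1+\Gamma_2)/2$, $\gamma=2W_{12}$ and
$\eta n=\rho_0E_{21}$. In this case $m=E_{21}/\hbar\nu$.

Equation (\ref{closed}) also applies to a single miniband with coupling $T_1$.
A translation-invariant $\hat\varrho$ commutes with the hopping term, so
$\psi=-\hat\varrho_{j,j+1}/\rho_0T_1$ obeys
$\dot\psi=-ieFd\,\psi-\nu(\psi-1)$. This gives Eq.~(\ref{MB}) with
$j_P=e\rho_0T_1^2/\hbar$. In this limit the Boltzmann result therefore holds
for all $T_1$, $\nu$, $F$ and $\omega$, also outside the miniband region of
the validity diagram of Ref.~\cite{JWI}.

\subsection{Summary}

The ST bound allows general scattering but needs weak coupling. The NGF
derivation allows any coupling but needs a degenerate gas with elastic
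scattering. For a nondegenerate gas at finite coupling, Eqs.~(\ref{abz}) are a
relaxation time model, on the same footing as the miniband model of
Refs.~\cite{IJ,JWI}. The results of Sect.~3 are derived within these
equations.

\section{Resonant superlattice as a THz-photon detector}

\subsection{Small-signal response}

The static solution of Eqs.~(\ref{abz}) is
\begin{equation}
b=\frac{m+x}{1+\sigma+x^2}\,,\qquad a=1-xb\,,\qquad z=m-\sigma b\,.
\end{equation}
Add ${\rm Re}(x_\omega e^{iwt})$ to $x$, with $w=\omega/\nu$. To first order,
\begin{equation}
(1+iw)a_\omega=-xb_\omega-bx_\omega\,,\qquad
\left(1+iw+\frac{\Lambda}{g+iw}\right)b_\omega=xa_\omega+ax_\omega\,.
\end{equation}
Hence $b_\omega=F_1x_\omega$ with
\begin{equation}
F_1=\frac{(1+iw)a-xb}{(1+iw)^2+x^2+\Lambda(1+iw)/(g+iw)}\,.
\label{F1}
\end{equation}
To second order, the time averages of Eqs.~(\ref{abz}) give
\begin{equation}
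\Delta a=-x\Delta b-\tfrac12{\rm Re}(x_\omega^*b_\omega)\,,\qquad
(1+\sigma)\Delta b=x\Delta a+\tfrac12{\rm Re}(x_\omega^*a_\omega)\,.
\end{equation}
The rectified current is therefore $\Delta b=-\frac12F_2|x_\omega|^2$, with
\begin{equation}
F_2=\frac{1}{1+\sigma+x^2}\,{\rm Re}\left[\frac{b+xF_1}{1+iw}+xF_1\right].
\label{F2}
\end{equation}

\subsection{Current responsivity}

We use the equivalent circuit of Refs.~\cite{IJ,JWI}. The field in the
superlattice is uniform, and the contacts are represented by a series
resistance $R_S$. Let ${\cal A}$ be the area and $\epsilon$ the permittivity
(SI units). The admittance of the superlattice, including its capacitance, is
$Y=({\cal A}\epsilon\nu/Nd)\,y$, where
\begin{equation}
y=iw+p^2F_1\,,\qquad p=\frac{\omega_P}{\nu}\,,\qquad
\omega_P^2=\frac{edJ_u}{\epsilon\hbar}\,.
\end{equation}
For the miniband, $\omega_P$ is the usual plasma frequency, and the zeros of
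$y$ include the hybrid plasma-Bloch modes.

An ac voltage $V_\omega=N\hbar\nu x_\omega/e$ on the superlattice requires the
power $\frac12|V_\omega|^2({\rm Re}\,Y+R_S|Y|^2)$. A passive antenna network
delivers at most the incident power, with equality for conjugate matching.
The series resistance also reduces the dc signal by the factor $1+R_SY(0)$.
The normalized responsivity $R_{iN}=R_i/(e/\hbar\omega)$ of the matched device
is thus
\begin{equation}
R_{iN}=-\frac{w\,p^2F_2}
{\left[Np^2\,{\rm Re}F_1+\kappa|y|^2\right]\left[1+\kappa p^2F_1(0)/N\right]}\,,
\qquad\kappa=\frac{R_S{\cal A}\,\epsilon\nu}{d}\,.
\label{R}
\end{equation}

At exact resonance, $x=0$, Eqs.~(\ref{F1}) and (\ref{F2}) reduce to
\begin{equation}
F_1=\left[1+iw+\frac{\Lambda}{g+iw}\right]^{-1},\qquad
F_2=\frac{m}{(1+\sigma)^2(1+w^2)}\,.
\label{res}
\end{equation}
The large parameter $m$ enters the signal but not the admittance. For
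$\kappa=0$ and $\Lambda\to0$ we recover Eq.~(\ref{main}). Physically, the
radiation modulates the level alignment and thereby reduces a large current
which is driven by the dc source. Many electrons can then be removed from the
dc current for each absorbed photon.

\subsection{Upper bound for the miniband detector}

For comparison we need the best that the miniband detector can do. Put
$m=\Lambda=0$ and let $0\le x\le1$, which is the whole sub-threshold range.
Define $\beta=1+x^2$, $c=1-x^2$, $D=(\beta-w^2)^2+4w^2$, and
\begin{equation}
U=\beta(c+w^2),\qquad V=w(2-3c-w^2),\qquad h=x\,\frac{2+c+w^2}{2+w^2}\,.
\end{equation}
Equations (\ref{F1}) and (\ref{F2}) become
\begin{equation}
F_1=\frac{U+iV}{\beta D}\,,\qquad F_2=\frac{(2+w^2)h}{\beta D}\,,
\end{equation}
in agreement with Ref.~\cite{IJ}. We bound the two losses in Eq.~(\ref{R}) in
turn.

Since $\beta\ge2x$ and $(c+w^2)(2+w^2)\ge w^2(2+c+w^2)$, we have
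$U\ge2w^2h$. This means
\begin{equation}
{\rm Re}F_1\ge\frac{2w^2}{2+w^2}\,F_2\,.
\label{loss1}
\end{equation}

For the second loss, note that $h\le x(3-x^2)/2\le1$. Moreover
$2h\le\beta^2$, because
\begin{equation}
\beta^2-x(3-x^2)=1-3x+2x^2+x^3+x^4
=\left(1-\tfrac32x\right)^2+x^2\left(x^2+x-\tfrac14\right).
\end{equation}
The middle form is positive for $x\le1/3$, and the last one for $x\ge1/3$. It
follows that
\begin{equation}
(wh-V)^2-V^2=w^2h\,(h-4+6c+2w^2)\le h\,(3cw^2+2w^4)\le2h(c+w^2)^2\le U^2 .
\end{equation}
Hence $\sqrt{U^2+V^2}+V\ge wh$. For any $F_1$ and $p$,
\begin{equation}
|y|^2=w^2+2wp^2\,{\rm Im}F_1+p^4|F_1|^2\ge2wp^2\,(|F_1|+{\rm Im}F_1)\,,
\label{amgm}
\end{equation}
with equality for $p^2|F_1|=w$. Combining the last two results,
\begin{equation}
|y|^2\ge\frac{2w^2}{2+w^2}\,p^2F_2\,.
\label{loss2}
\end{equation}

We insert Eqs.~(\ref{loss1}) and (\ref{loss2}) in Eq.~(\ref{R}) and use
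$F_1(0)\ge0$:
\begin{equation}
|R_{iN}|\le R_{\rm MB}\equiv\frac{2+w^2}{2w\,(N+\kappa)}\,.
\label{ceiling}
\end{equation}
This holds for every sub-threshold bias, peak current density and passive
matching network. For $\kappa=0$ it is attained at $x=1$. The responsivity
(\ref{main}) exceeds that value by the factor $2mw^2/(2+w^2)$.

The bound with $\kappa=0$ also holds when energy relaxes more slowly than
momentum \cite{IDS}. To see this, replace the relaxation terms in
Eqs.~(\ref{abz}) by $-\lambda(a-1)$ and $-b/\lambda$, with $0<\lambda\le1$.
The peak stays at $x=1$. With ${\cal D}=(iw+\lambda)(iw+1/\lambda)+x^2$, the
steps of Sect.~3.1 give
\begin{equation}
F_1=\frac{iw+\lambda c}{\beta{\cal D}}\,,\qquad
\beta F_2=x\,{\rm Re}\left[F_1+\frac{\lambda(2+i\lambda w)}{\beta{\cal D}}\right],
\end{equation}
and therefore
\begin{equation}
\frac{F_2}{{\rm Re}F_1}=\frac{x}{\beta}\left[1+
\frac{2\beta-(1-\lambda^2)w^2}{\beta c+(x^2+\lambda^{-2})w^2}\right].
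\end{equation}
This ratio is nonnegative and largest at $\lambda=1$, so Eq.~(\ref{loss1})
remains valid.

\subsection{Stability against space-charge waves}

A large responsivity would be of no use if the field broke up into domains. We
now show that the uniform state at $x=0$ is linearly stable in the bulk, for
all couplings and dopings.

We apply Eq.~(\ref{DM1}) to each barrier $j$, which separates the wells $j$
and $j+1$. Let $i_j$ be the perturbation of its particle current, and
$eq_j/\epsilon$ that of its field. Let $\tilde n_{1,j}$ and $\tilde n_{2,j}$
be the perturbations of the densities. At $\delta=0$ the perturbation of
${\rm Re}\,\varrho$ does not act back on these variables, and it is damped at
the rate $\nu$. For a time dependence $e^{st}$ at fixed total current, and
with $K=2T_{12}^2/\hbar^2$,
\begin{align}
(s+\nu)i_j&=\omega_P^2q_j+K(\tilde n_{1,j}-\tilde n_{2,j+1})\,,&
sq_j&=-i_j\,,\\
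s\tilde n_{2,j}&=i_{j-1}-\gamma_\downarrow\tilde n_{2,j}
+\gamma_\uparrow\tilde n_{1,j}\,,&
\tilde n_{1,j}+\tilde n_{2,j}&=q_j-q_{j-1}\,.
\end{align}
The equations on the right are the laws of Amp\`ere and Gauss. In the
degenerate case of Sect.~2.3 one sets
$\gamma_\downarrow=\gamma_\uparrow=\gamma/2$ here.

For $q_j\propto e^{ij\theta}$ the last three equations give
\begin{equation}
\tilde n_{1,j}-\tilde n_{2,j+1}=\frac{2s+\gamma(1-\xi)}{s+\gamma}\,q_j\,,\qquad
\xi=\frac{\gamma_\downarrow e^{-i\theta}+\gamma_\uparrow e^{i\theta}}{\gamma}\,,
\end{equation}
so that $|\xi|\le1$. The dispersion relation is
\begin{equation}
Q(s)\equiv(s+\gamma)(s^2+\nu s+\omega_P^2)+K(2s+\gamma)=K\gamma\,\xi\,.
\label{disp}
\end{equation}
The cubic $Q$ has positive coefficients, and
$(\nu+\gamma)(\nu\gamma+\omega_P^2+2K)>\gamma(\omega_P^2+K)$. By the Hurwitz
criterion all its zeros have ${\rm Re}\,s<0$.

On the imaginary axis, with $u=K/(\gamma^2+\Omega^2)$,
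\begin{equation}
\frac{Q(i\Omega)}{\gamma+i\Omega}
=\omega_P^2-\Omega^2+u(\gamma^2+2\Omega^2)+i\Omega(\nu+u\gamma)\,.
\end{equation}
Taking the squared modulus we obtain
\begin{align}
\frac{|Q(i\Omega)|^2-K^2\gamma^2}{\gamma^2+\Omega^2}
={}&(\omega_P^2-\Omega^2+2u\Omega^2)^2+2u\gamma^2\omega_P^2\nonumber\\
&+\Omega^2\left[(\nu-2u\gamma)^2+2u\gamma(3\nu-\gamma)\right].
\end{align}
This is positive because $\gamma\le2\nu$. The function $K\gamma/Q(s)$ is thus
analytic for ${\rm Re}\,s\ge0$, vanishes at infinity, and has modulus below
one on the imaginary axis. By the maximum principle its modulus is below one
in the whole half-plane. Equation (\ref{disp}) therefore has no root with
${\rm Re}\,s\ge0$, for any $\theta$.

Only the uniform mode couples to the external circuit. By Eq.~(\ref{res}),
$1/F_1$ is the impedance of a resistor, an inductor and a parallel $RC$ element
connected in series. The superlattice is thus a passive element, and no
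passive circuit can make it oscillate.

\subsection{Optimized plasma frequency}

We next ask whether the advantage survives for arbitrary parasitic losses. As
in Ref.~\cite{IJ}, we regard the current density as a free parameter. We take
$\Lambda\to0$ at fixed $p$. Since $\Lambda/p^2=2\epsilon/(e^2d\chi)$, this is
the limit in which the period is long compared with the screening length.

The current now has its peak at $x_P=\sqrt{1+m^2}-m$, where $a=1/2$ and
$b=1/(2x_P)$. The range $0\le x<x_P$, where $a>1/2$, is stable. Indeed, by
Gauss's law the changes of $z$ are of order $\Lambda/p^2$ times those of $x$,
so the periods decouple. The modes of each period, with $s$ in units of $\nu$,
obey
\begin{equation}
s^3+2s^2+(\beta+p^2a)s+p^2(2a-1)=0\,,
\end{equation}
which satisfies the Hurwitz criterion. Also
${\rm Re}F_1=[(2a-1)\beta+w^2]/D>0$, with $\beta$ and $D$ defined as before.

As $x\to x_P$, Eqs.~(\ref{F1}) and (\ref{F2}) give
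\begin{equation}
F_1=\frac{iw}{2(\beta-w^2+2iw)}\,,\qquad F_2=\frac{\beta+w^2}{2x_PD}\,.
\end{equation}
Since $F_1(0)=0$, the best plasma frequency is the one which gives equality in
Eq.~(\ref{amgm}), namely $p^2=2\sqrt D$. For $w\gg1$ this is the hybrid
resonance, $\omega\simeq\omega_P/\sqrt2$. The optimum is
\begin{equation}
|R_{iN}|=\frac{\beta+w^2}{2x_Pw\left[N+\kappa\,(\sqrt D+\beta-w^2)\right]}\,.
\label{opt}
\end{equation}
For $m=0$, i.e., $x_P=1$, this is the optimum of the miniband detector at its
peak voltage.

We have $\sqrt D\le\beta+w^2$ and $(\beta+w^2)/(2+w^2)\ge\beta/2$. Also
$\beta/(2x_P)=\sqrt{1+m^2}$. Dividing Eq.~(\ref{opt}) by Eq.~(\ref{ceiling}),
\begin{equation}
\frac{|R_{iN}|}{R_{\rm MB}}\ \ge\ \sqrt{1+m^2}\,
\frac{N+\kappa}{N+2\beta\kappa}\ \ge\ \frac{1}{4x_P}\ >\ \frac m2\,.
\label{ratio}
\end{equation}
At equal $N$, $\nu$ and $\kappa$, the optimized resonant detector thus exceeds
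every sub-threshold miniband design by more than $m/2$, at every frequency.
For $w\gg1$ and $N\gg\kappa$ the ratio tends to $1/x_P>2m$.

This optimum needs about $2m$ times the current density of a miniband device
with the same $\omega_P$. Ordinary GaAs dopings do not reach it. In the next
subsection we therefore keep $\Lambda$ finite.

\subsection{Estimates for a GaAs superlattice}

From Ref.~\cite{JWI} we take $T=300$ K, a dielectric constant of 13,
$\nu/2\pi=0.5$ THz, Boltzmann statistics, and a doping within the range used
there, $1.5\times10^{17}$ cm$^{-3}$. We choose $d=20$ nm, $E_{21}=45$ meV,
$\gamma=\nu$ and $T_{12}=0.73$ meV. Then $n=3\times10^{11}$ cm$^{-2}$,
$\eta=0.70$, $m=17.5$, $\Lambda=\sigma=1/2$ and $p^2=0.404$.

The device is biased at the stable point $x=0$, where it carries 18 kA/cm$^2$.
Equations (\ref{R}) and (\ref{res}) give
\begin{equation}
|R_{iN}|=\frac{1}{1+0.27\kappa/N}\times
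\begin{cases}
12.6/(N+33.9\,\kappa)&\text{at 1 THz},\\
36.8/(N+1480\,\kappa)&\text{at 2.5 THz},
\end{cases}
\label{num}
\end{equation}
with $\kappa=R_S{\cal A}/(5.5\times10^{-7}\,\Omega\,{\rm cm}^2)$. The miniband
bounds at these frequencies are $1.5/(N+\kappa)$ and $2.7/(N+\kappa)$.

Table 1 evaluates these formulas. Its first row has the contacts of
Ref.~\cite{JWI}, i.e., $10\,\Omega$ and a mesa radius of $2\,\mu$m. We use the
same $\kappa$ for both detectors. This favors the miniband device, whose period
is normally shorter.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
$R_S{\cal A}$&\multicolumn{2}{c|}{1 THz}&\multicolumn{2}{c|}{2.5 THz}\\
($\Omega\,$cm$^2$)&$N=5$&$N=40$&$N=5$&$N=40$\\ \hline
$1.26\times10^{-6}$&14 (21)&11 (3.5)&1.0 (37)&1.1 (6.4)\\
$10^{-7}$&{\bf 112} (29)&27 (3.7)&13 (52)&12 (6.7)\\
$10^{-8}$&{\bf 224} (30)&31 (3.7)&{\bf 116} (54)&55 (6.7)\\ \hline
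\end{tabular}
\caption{Responsivity of the matched resonant detector in percent of
$e/\hbar\omega$, from Eq.~(\ref{num}). The miniband bound (\ref{ceiling}) is
given in parentheses.}
\end{table}

At 1 THz the 40-period device exceeds the miniband bound threefold even with
the contacts of Ref.~\cite{JWI}. For $R_S{\cal A}=10^{-7}\,\Omega\,$cm$^2$ the
quantum limit is exceeded for $N\le6$, and $N=5$ gives about 270 A/W. For
$10^{-8}\,\Omega\,$cm$^2$ it is exceeded for $N\le11$.

At 2.5 THz this particular design needs very good contacts, and with poor ones
it falls below the miniband bound. Its impedance is also mainly capacitive, so
the antenna must be tuned. The quality factor of the device impedance is about
8 for the entry 112\%, and about 47 for the entry 116\%. Losses in the tuning
element must be counted in $R_S$.

\subsection{Conclusions}

We have shown that the responsivity of a superlattice detector is limited by
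its usual operating point. (i) Below the Esaki-Tsu peak, no choice of current
density or passive matching can exceed Eq.~(\ref{ceiling}). (ii) At the
intersubband resonance the signal comes from the even part of the tunneling
line, and the absorption from the odd part, which detailed balance keeps small.
This raises the intrinsic responsivity by up to $4kT/\hbar\nu$ in the
relaxation time model, and Eq.~(\ref{lower}) gives the corresponding bound for
general scattering. (iii) The resonant state is linearly stable and passive.
(iv) With series resistance included, the responsivity can exceed
$e/\hbar\omega$ at room temperature, compared with about 10\% of it in
Ref.~\cite{JWI}.

The numbers in Table 1 are values of closed formulas for assumed parameters.
The chosen $\nu$ is optimistic, since here it must include the lifetime
broadening, and the enhancement factor falls as $1/\nu$. We have omitted
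electron heating, off-resonant subbands and the detailed structure of the
contacts. These should be included when a specific layer sequence is designed.

\end{document}
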